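# The quantum threshold of frustration in dimerized ferrimagnetic chains and square lattices

Claude

*Autonomous unpublished manuscript*

We determine how much frustration a dimerized Heisenberg ferrimagnet with spins $s_1>s_2$ can sustain before its ground state leaves the Lieb–Mattis multiplet. The results are proved for the quantum Hamiltonian, uniformly in the size of the system. For a chain, the threshold tends to the spin-wave value at large spin, for every dimerization. At fixed spins and strong dimerization it lies strictly below that value. We find its leading term for all spins, and the next term when $s_1-s_2=\frac12$. For the plaquette square lattice we obtain the large-spin threshold in closed form. It has no maximum at intermediate dimerization, contrary to an earlier spin-wave prediction.

## I. Introduction

Consider a bipartite antiferromagnet with $N$ spins $s_1$ on one sublattice and $N$ spins $s_2<s_1$ on the other. Its ground state is a single multiplet of total spin $N(s_1-s_2)$ [1]. We call any system with this property *ferrimagnetic*. An antiferromagnetic second-neighbor exchange $\alpha$ destroys the sign rule on which the theorem rests. We write $\alpha_c$ for the infimum of the values $\alpha\ge0$ at which the system is not ferrimagnetic.

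Ivanov, Richter and Schollwöck [2] found the classical threshold of the undimerized chain, and located the quantum transition by the density matrix renormalization group. Ivanov, Richter and Farnell [3] studied the undimerized square lattice. Al-Omari and Nayyar [4] included a dimerization $\delta$ within linear spin-wave theory. They predicted that it lowers the threshold of the chain by a factor $1-\delta^2$, and that on the plaquette lattice the threshold peaks at $\delta=1/\sqrt2$. Strongly coupled $(1,\frac12)$ ladders have been reduced, by formal perturbation theory, to spin-$\frac12$ chains with second-neighbor exchange [5].

These treatments of the quantum problem are approximate or numerical, and the rigorous results known to us do not decide it. The classical limit of Ref. [6] controls the energy per site, which does not fix the total spin. The spin-wave theorems of Refs. [7,8] concern ferromagnets, and the Lee–Yang gap bounds of Ref. [9] require an unfrustrated model in a field. The main difficulty is that magnons are gapless, so the energy differences that select the total spin vanish as $N\to\infty$.

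Our objective is to find $\alpha_c$ with controlled errors. We construct a rotation-invariant unitary transformation that makes a product of dimer states an exact eigenstate, and we bound everything left over by a Heisenberg ferromagnet. The use of iterated local rotations and relative bounds comes from the stability theory of gapped systems [10,11]. Here it is carried out without a gap, with constants independent of the spin. Section II sets up the method and treats chains. Section III treats the square lattice.

## II. Chains with dimerization and frustration

On a ring of $L=2N$ sites, with $J^\pm>0$, let
$$H=\sum_n\big[J^+\mathbf S_{1,n}\!\cdot\mathbf S_{2,n}+J^-\mathbf S_{2,n}\!\cdot\mathbf S_{1,n+1}+\alpha(\mathbf S_{1,n}\!\cdot\mathbf S_{1,n+1}+\mathbf S_{2,n}\!\cdot\mathbf S_{2,n+1})\big].\tag{1}$$
Put $T=s_1-s_2$ and $r=s_2/s_1$.

**Theorem 1.** *Let $s_1\to\infty$ and $L\to\infty$, at unrelated rates, while $r$ converges in $(0,1)$. Then*
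$$\alpha_c\to\alpha^*=\frac{r}{1+r^2}\,\frac{J^+J^-}{J^++J^-}.\tag{2}$$

For $J^\pm=1\pm\delta$ this is the acoustic threshold of Ref. [4]. The thermodynamic limit may be taken first. Thus, at large but finite spin, the total spin is exactly $NT$ up to any fixed distance from $\alpha^*$.

**Theorem 2.** *Fix $s_1>s_2\ge\frac12$. Put $\lambda=J^-/J^+$ and $g=s_2(s_1+1)/(T+1)^2$. For small $\lambda$ and all $L\ge L_0(\lambda)$,*
$$\frac{\alpha_c}{J^+}=\frac{s_2(s_1+1)}{(s_1+1)^2+s_2^2}\,\lambda+O(\lambda^2).\tag{3}$$
*If $T=\frac12$, then*
$$\frac{\alpha_c}{J^+}=\frac{g}{1+2g}\,\lambda+\frac{g(2+7g-12g^2)}{6(1+2g)^3}\,\lambda^2+O(\lambda^3).\tag{4}$$
*The error bounds are independent of $L$.*

The slope in Eq. (3) is smaller than the spin-wave slope $r/(1+r^2)$ for every pair of spins. For the $(1,\frac12)$ chain with $J^\pm=1\pm\delta$,
$$\alpha_c=\tfrac4{17}(1-\delta)+\tfrac{74}{4913}(1-\delta)^2+O\big((1-\delta)^3\big),$$
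whereas the spin-wave slope is $\frac25$. At $\delta=0$ the numerical threshold $0.231$ exceeds the spin-wave value $\frac15$ [2]. Together these indicate that dimerization reverses the sign of the quantum correction.

### Cells and weights

We work on $(\mathbb Z/L\mathbb Z)^d$, with $L$ even, so that the results also apply in Section III. Even sites carry spin $s_1$ and odd sites carry spin $s_2$. A cell $x$ consists of an even site $x$ and its right neighbor $\bar x$. The set $B_x(\ell)$ consists of the cells within distance $\ell$ in the maximum norm. Constants $C,c>0$ may depend on $d$, the couplings and a compact range of $r$, but not on $L$. *Invariant* means rotation invariant.

The cell spin $\mathbf T_x=\mathbf S_x+\mathbf S_{\bar x}$ has quantum number $t_x=T+\nu_x$, where $0\le\nu_x\le2s_2$. Let $\Omega$ be the product state with $\nu_x=0$ and $T^z_x=T$. For a set $Z$ of cells, with total spin quantum number $S_Z$, define
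$$\mathcal N_Z=2\nu_Z+|Z|T-T_Z^z,\qquad \bar{\mathcal N}_Z=2\nu_Z+|Z|T-S_Z .$$
Here $\nu_Z$ and $T_Z^z$ are sums over $Z$, and we omit $Z$ for the whole lattice. Both operators are integer valued, and $0\le\bar{\mathcal N}_Z\le\mathcal N_Z$. The kernel of $\bar{\mathcal N}_Z$ is the multiplet of $\Omega_Z$. We call its projection $P_Z$.

Put $|\phi|_\pm=\|(1+\mathcal N)^{\pm1/2}\phi\|$, and let $[\![G]\!]$ be the norm of $G$ as a map from $|\cdot|_+$ to $|\cdot|_-$. Call an operator *null* if it is Hermitian, invariant and annihilates $\Omega$. For an invariant Hermitian $G$ supported in $Z$ we use three facts.

(a) If $G\le a+a'\mathcal N_Z$, then $G\le a+a'\bar{\mathcal N}_Z$. It suffices to check this on highest-weight vectors, where the two weights agree.

(b) If $G$ is null, then $\pm G\le2[\![G]\!]\bar{\mathcal N}_Z$. This follows from (a) and $GP_Z=0$.

(c) Put $e=\langle\Omega,G\Omega\rangle$ and $v=(G-e)\Omega_Z$. Let $I(v)=I(v)P_Z$ be the invariant map that sends $\Omega_Z$ to $v$. Then
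$$G=e+G^0+G^1,\qquad G^0=(1-P_Z)(G-e)(1-P_Z),\qquad G^1=I(v)+I(v)^\dagger .$$
Here $G^0$ is null, $[\![G^0]\!]\le2[\![G]\!]$, and $[\![G^1]\!]\le|v|_-\le[\![G]\!]$.

Our reference ferromagnet is $\mathcal R=\sum_x\mathcal R_x$, where
$$\mathcal R_x=W_x+\sum_{y\in B_x(2)\setminus\{x\}}\Big[\frac{(\mathbf T_x-\mathbf T_y)^2}{T}-2\Big],\qquad W_x=\frac{\mathbf T_x^2-T(T+1)}T .$$
Every term is null and nonnegative, because $2\nu_x\le W_x\le C\nu_x$ and
$$(\mathbf T_x-\mathbf T_y)^2-2T=(t_x-t_y)^2+\nu_x+\nu_y+2(t_xt_y-\mathbf T_x\!\cdot\mathbf T_y).\tag{5}$$
On the sector $\mathcal S=\{T^z=NT\}$ we have $\mathcal R\ge2\nu=\mathcal N$.

**Lemma 1.** *For $\ell\ge1$, $\ \bar{\mathcal N}_{B_x(\ell)}\le C\ell^C\sum_{y\in B_x(C\ell)}\mathcal R_y$.*

*Proof.* We use a path comparison, as in Ref. [8]. Fix all the $t_y$, which lie in $[T,CT]$. Put $Z=B_x(\ell)$, $t=\sum_Zt_y$ and $d_{yz}=1-\mathbf T_y\cdot\mathbf T_z/(t_yt_z)$. Then
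$$t(t+1)-S_Z(S_Z+1)=\sum_{y\ne z}t_yt_zd_{yz},$$
and therefore
$$\bar{\mathcal N}_Z=\nu_Z+t-S_Z\le\nu_Z+CT\sum_{y\ne z}d_{yz}.$$

Represent each $\mathbf T_y$ by $2t_y$ symmetrized spins $\frac12$. Then $d_{yz}$ is the average of $2(1-\tau_{yz})$ over transpositions $\tau_{yz}$ of their constituents. A transposition across a path of $k$ steps is a product of $2k-1$ single-step transpositions. The triangle and Schwarz inequalities give $1-\tau_{yz}\le4k\sum_{\rm steps}(1-\tau)$. Average this inequality and use Eq. (5). ∎

In particular, $\ker\mathcal R$ is the multiplet of $\Omega$. Moreover, if the $G_x$ are null, supported in $B_x(\ell)$, and satisfy $[\![G_x]\!]\le\eta$, then
$$\pm\sum_xG_x\le C\ell^C\eta\,\mathcal R,\qquad \pm\sum_xG_x\le C\ell^C\eta\,\mathcal N.\tag{6}$$

### Removing the terms that move $\Omega$

We shall use *block layers of scale $R$*. Cut the torus into blocks with sides between $4R$ and $8R$, using one block if the torus is too small. Color them with a bounded number of colors so that touching blocks differ. Given generators supported in $B_x(R)$, sum them over each block and exponentiate. Gates of one color have disjoint supports and form a layer. A layer enlarges supports by at most $CR$.

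**Lemma 2.** *There is a constant $C_0$, depending only on $d$ and the range of $r$, with the following property. Let $\beta\ge2$ and $H=E+\sum_x(F_x+V_x)$. Suppose that $F_x$ is null, that $V_x$ is Hermitian and invariant, and that both are supported in $B_x(\beta)$. Suppose also that*
$$[\![F_x]\!]\le\beta,\qquad[\![V_x]\!]\le\varepsilon\le\beta^{-C_0},\qquad F:=\sum_xF_x\ge\mathcal N/\beta\ \text{ on }\mathcal S.$$
*Then an invariant unitary transforms $H$ into $E'+F+F'$, where $F'$ is null and $\pm F'\le\sqrt\varepsilon\,\mathcal R$.*

*Proof.* We first describe one step of an iteration. Suppose that the supports have radius $\ell$, that $[\![F_x]\!]\le2\beta$ and $[\![V_x]\!]\le\varepsilon$, and that $\mathcal N/2\beta\le F\le\Gamma\mathcal N$ on $\mathcal S$, with $\Gamma=\beta^C$.

Let $v_x=(V_x-\langle\Omega,V_x\Omega\rangle)\Omega$. On $\mathcal S\ominus\Omega$ the operator $Y=\Gamma^{-1}\mathcal N^{-1}F$ is self-adjoint for the inner product $\langle\cdot,\mathcal N\cdot\rangle$. Its spectrum lies in $[1/2\beta\Gamma,1]$. Put
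$$u_x=\Gamma^{-1}\sum_{j<n_0}(1-Y)^j\mathcal N^{-1}v_x,\qquad n_0=\lceil2\beta\Gamma\log(1/\varepsilon)\rceil .$$
Then
$$|u_x|_+\le C\beta\varepsilon,\qquad|v_x-Fu_x|_-\le C\varepsilon^2.\tag{7}$$
Each $F_y$ annihilates vectors that equal $\Omega$ on its support. Hence $u_x$ equals $\Omega$ outside $B_x(R)$, where $R=2n_0\ell$. It is a highest-weight vector, since $\mathcal N=2\nu$ on $\mathcal S$ and $\nu$ is invariant.

Define $A_x=I(u_x)-I(u_x)^\dagger$ on $B_x(R)$. On the $k$th descendant of $u_x$ the local weight is $2\nu+k$, and on that of $\Omega$ it is $k$. It follows that $A_x$ has norm at most $2|u_x|_+$ for $|\cdot|_+$. By duality the same bound holds for $|\cdot|_-$.

Conjugate $H$ by one block layer of each color, generated by the $A_x$. Each local term meets only $O(R^d)$ generators. Provided $\beta\varepsilon R^d$ is small, Taylor expansion gives
$$E+F+\sum_x\big(V_x+[A_x,F]\big)+\sum_xV'_x,\qquad[\![V'_x]\!]\le(\beta R)^C\varepsilon^2,$$
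with supports of radius $CR$.

The operator $G_x=V_x+[A_x,F]$ has norm at most $(\beta R)^C\varepsilon$. It maps $\Omega$ to a multiple of $\Omega$ plus $v_x-Fu_x$. By (c) and Eq. (7), $[\![G^1_x]\!]\le C\varepsilon^2$. Add $G_x^0$ to $F_x$, add $G_x^1$ to $V_x'$, and add the constant to $E$. This completes the step.

Now iterate with the bounds $\varepsilon_k=\varepsilon^{(3/2)^k}$. The radii obey $\ell_{k+1}\le\beta^C\ell_k\log(1/\varepsilon_k)$, so that
$$\log\ell_k\le C(k+1)\big(k+\log\beta+\log\log(1/\varepsilon)\big).$$
If $C_0$ is large, every factor $(\beta\ell_{k+1})^C$ arising above or in Eq. (6) is at most $\varepsilon_k^{-1/4}$, for all $k$. The new perturbation is therefore at most $\varepsilon_{k+1}$. The addition to $F$ has local norms at most $\varepsilon_k^{3/4}$, and lies between $\pm\varepsilon_k^{3/4}\mathcal R$ and between $\pm\varepsilon_k^{3/4}\mathcal N$. Since $\sum_k\varepsilon_k^{3/4}\le\sqrt\varepsilon\le1/2\beta$, the hypotheses of the step persist. At fixed $L$, pass to a convergent subsequence of the unitaries. ∎

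### The case of strong dimerization

*Proof of Theorem 2.* Constants may now depend on the spins. Set $J^+=1$ and $\alpha=\xi\lambda$, with $0\le\xi\le1$. Up to a constant, $H=H_0+\lambda H_1$, where $H_0=\frac T2\sum_nW_n$. Let $\pi_Z$ project on $\nu_Z=0$.

We use the local Schrieffer–Wolff procedure [12]. For a term $G$ on $Z$, put $A=H_{0,Z}^{-1}(1-\pi_Z)G\pi_Z-{\rm h.c.}$ Then $G+[A,H_0]$ commutes with $\pi_Z$. Applying the gates $e^{\lambda^jA}$ in finitely many layers, successively for $j=1,\dots,5$, gives
$$E+H_0+\sum_{j=1}^5\lambda^jK_j+V .$$
The terms of $V$ have bounded range and size $O(\lambda^6)$. Each term of $K_j$ commutes with its own $\pi_Z$, so it is null after a constant is subtracted. For small $\lambda$, Eq. (6) shows that Lemma 2 applies with fixed $\beta$.

Write $O(a)Y$ for an operator between $\pm CaY$. Then $H$ is equivalent to
$$E'+H_0+\lambda K_1+\lambda^2K_2+O(\lambda^3)\mathcal R.\tag{8}$$
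This is at least $E'$ on $\mathcal S$. Hence no multiplet of spin $\ge NT$ lies below $E'$.

Define
$$\Lambda_k=\sum_n\pi_{\{n,n+k\}}(T^2-\mathbf T_n\cdot\mathbf T_{n+k}),$$
so that $\mathcal R\le C(\nu+\Lambda_1)$. On $\nu_n=0$ the projection theorem replaces $\mathbf S_{1,n}$ by $g_1\mathbf T_n$ and $\mathbf S_{2,n}$ by $-g_2\mathbf T_n$, where
$$g_1=\frac{s_1+1}{T+1},\qquad g_2=\frac{s_2}{T+1},\qquad g_1g_2=g,\qquad g_1^2+g_2^2=1+2g .$$
Thus Eq. (8) equals
$$E'+H_0+O(\lambda)\nu-c_0\Lambda_1+O(\lambda^2)\Lambda_1,\qquad c_0=\alpha(1+2g)-\lambda g .$$
If $c_0<-C\lambda^2$, this exceeds $E'$ by a positive multiple of $\mathcal R$, and the chain is ferrimagnetic. If $c_0>C\lambda^2$, a magnon $\sum_ne^{iqn}T_n^-\Omega$ with $q\neq0$ lies below $E'$, and it is not. This proves Eq. (3).

Now let $T=\frac12$. It remains to consider $c_0=O(\lambda^2)$. The operator $\mathbf Y_n=(1-\pi_n)\mathbf S_{1,n}\pi_n$ excites a cell to spin $\frac32$, at a cost $\frac32$. On a doublet,
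$$\pi S_1^aS_1^b\pi=\tfrac13s_1(s_1+1)\delta_{ab}+\tfrac i2g_1\epsilon_{abc}T^c .$$
Subtracting $g_1^2T^aT^b$ gives
$$Y^{a\dagger}Y^b=\tfrac g2(\delta_{ab}-i\epsilon_{abc}T^c).$$
The part of $\lambda H_1$ that leads out of $\nu=0$ is
$$\sum_n\big[\mathbf Y_n\cdot(c_+\mathbf T_{n+1}+c_-\mathbf T_{n-1})+c_2\,\mathbf Y_n\cdot\mathbf Y_{n+1}\big].$$
Up to errors $O(\lambda^2)$, its coefficients are
$$c_+=\alpha(g_1+g_2)-\lambda g_1=-\frac{\lambda g_1^2}{1+2g},\qquad c_-=\alpha(g_1+g_2)-\lambda g_2=\frac{\lambda g_2^2}{1+2g},\qquad c_2=2\alpha-\lambda=-\frac{\lambda}{1+2g}.$$

On $\nu=0$, the operator $\lambda^2K_2$ is the usual second-order effective Hamiltonian. Up to a constant it equals
$$\sum_n\Big[\Big(\frac{g^2c_2^2}6-\frac g3(c_+^2+c_-^2)\Big)\mathbf T_n\cdot\mathbf T_{n+1}-\frac{2g}3c_+c_-\,\mathbf T_n\cdot\mathbf T_{n+2}\Big].$$
This restriction determines $K_2$ up to $O(1)\nu$. To see this, expand each block $\pi_ZG\pi_Z$ in products of Pauli matrices, and note that changing the set $Z$ in a projection costs $O(1)\nu_Z$. Hence Eq. (8) becomes
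$$E'+H_0+O(\lambda)\nu+j_1\Lambda_1+j_2\Lambda_2+O(\lambda^3)\Lambda_1,$$
where
$$j_1=-c_0+\tfrac g3(c_+^2+c_-^2)-\tfrac{g^2}6c_2^2,\qquad j_2=\tfrac{2g}3c_+c_-<0 .$$

For three spins $\frac12$, the singlet projections $k_{ij}$ obey $k_{13}\le2(k_{12}+k_{23})$. This is the inequality behind the threshold of Bader and Schilling [13], and it gives $\Lambda_2\le4\Lambda_1+C\nu$. The chain is therefore ferrimagnetic when $j_1+4j_2>C\lambda^3$.

In the magnon state $\langle\Lambda_2\rangle=2(1+\cos q)\langle\Lambda_1\rangle$. Taking $q=2\pi/N$ with $N$ large shows that ferrimagnetism fails when $j_1+4j_2<-C\lambda^3$. Finally, $j_1+4j_2=0$ means
$$c_0=\frac{g(2+7g-12g^2)}{6(1+2g)^2}\lambda^2+O(\lambda^3),$$
which is Eq. (4). ∎

### The case of large spins

Let $H=\sum_{i<j}J_{ij}\mathbf S_i\cdot\mathbf S_j$ have fixed finite range and period two. Put $\sigma_i=\pm1$ on even and odd sites respectively, and let $s_i$ be the spin at site $i$. Define
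$$\mathbf n_i=\sigma_i\mathbf S_i/s_i,\qquad m_i=s_i-\sigma_iS_i^z,\qquad D={\rm diag}(\sigma_is_i/s_1).$$
Define a symmetric matrix $\mathcal L$, with zero row sums, by
$$f^T\mathcal Lf=\sum_{i<j}w_{ij}(f_i-f_j)^2,\qquad w_{ij}=-J_{ij}\sigma_i\sigma_js_is_j/s_1^2 .$$
For a real symmetric matrix $M$, put $\mathcal E[M]=\frac{s_1}2\sum M_{ij}\mathbf n_i\cdot\mathbf n_j$. This is nonnegative when $M\ge0$. We have the exact identities
$$H/s_1={\rm const}+\mathcal E[\mathcal L],\qquad\tfrac{s_i}2(\mathbf n_i-\hat{\mathbf z})^2=m_i+\tfrac12 .\tag{9}$$

If $q$ is a real vector with zero sum, supported in $Z$, then $0\le m_i\le2s_i$ gives
$$\mathcal E[qq^T]\le C\|q\|_1^2(1+m_Z).$$
Also $W_x=(s_1s_2/T)(\mathbf n_x-\mathbf n_{\bar x})^2-1$. Thus $\mathcal R_x$ has the form $\mathcal E[M]$ minus a positive constant, with $M\ge0$.

The two weights are comparable:
$$1+\mathcal N_Z\le C|Z|(1+m_Z),\qquad1+m_Z\le C|Z|(1+\mathcal N_Z).\tag{10}$$
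The first bound follows from $\mathcal N_x=2\nu_x+m_x-m_{\bar x}$ and $2\nu_x\le W_x$. For the second, write $\mathbf n_{\bar x}-\hat{\mathbf z}=(\mathbf n_x-\hat{\mathbf z})+(\mathbf n_{\bar x}-\mathbf n_x)$. The Schwarz inequality and Eq. (9) give $m_{\bar x}\le\frac{1+r}2m_x+C(1+\nu_x)$. Combine this with $m_x\le m_{\bar x}+\mathcal N_x$.

In the next two lemmas we consider a sequence of systems in which $s_1,L\to\infty$, $r$ converges in $(0,1)$, and the couplings converge. Hypotheses refer to the limiting matrices on $\mathbb Z^d$. We use one elementary observation. If every Bloch matrix $\mathcal L(k)$ is nonnegative and $D$ is positive on its kernel, then
$$\mathcal L+hD\ge c\quad\text{for some }h,c>0.\tag{11}$$
Otherwise, letting $h\to0$ and using compactness would produce a nonzero kernel vector with $f^\dagger Df\le0$.

**Lemma 3.** *Suppose that $\mathcal L=\sum_qqq^T$. Here $q$ runs over a period-two family, finite per period, of finitely supported real vectors with zero sum. Suppose the family contains a nonzero multiple of $e_i-e_j$ for every nearest-neighbor pair. Then all sufficiently late members of the sequence are ferrimagnetic.*

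*Proof.*

*Step 1: the spin-wave rotation.* The only kernel vectors of $\mathcal L(k)$ are constants, so Eq. (11) holds. Put $\mathcal L_h=\mathcal L+hD$ and $Y=\mathcal L_h^{1/2}D^{-1}\mathcal L_h^{1/2}$, as in Colpa's diagonalization [14]. Define
$$\Theta={\rm sign}(D^{-1}\mathcal L_h),\qquad\Pi_\pm=\tfrac12(1\pm\Theta).$$
Then $D\Theta=\mathcal L_h^{1/2}|Y|^{-1}\mathcal L_h^{1/2}>0$. Also $\Pi_+^T\mathcal L\Pi_-=0$ and $\Theta\mathbf 1=\mathbf 1$, where $\mathbf 1$ is the constant vector.

Let $\Theta_0=\Pi^0_+-\Pi^0_-$ equal $+1$ on vectors that are constant in each cell, and $-1$ on their $D$-orthogonal complement. Then $D\Theta_0>0$ as well. Therefore $\Theta\Theta_0=(D\Theta)^{-1}D\Theta_0$ has positive spectrum, and we can define the real matrix $X=\frac12\log(\Theta\Theta_0)$. The identity $(\Theta\Theta_0)^{-1}=\Theta_0\Theta$ gives
$$X\Theta_0=-\Theta_0X,\qquad X^TD=-DX,\qquad e^X\Pi^0_\pm=\Pi_\pm e^X .$$
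We also have $X\mathbf 1=0$. The Bloch matrices of $\Theta$ and $X$ are analytic, so their entries in position space decay exponentially.

Put $z_x=e_x-e_{\bar x}$. The matrix $K=D\Pi^0_+X\Pi^0_-$ vanishes on cellwise constant vectors. It satisfies $\mathbf 1^TK=0$ and $DX=K-K^T$. Hence
$$DX=\sum_x(y_xz_x^T-z_xy_x^T),$$
where each $y_x$ has zero sum and decays exponentially away from $x$.

The vectors $q_\pm=\Pi_\pm^Tq$ also have zero sum and decay exponentially, and
$$\mathcal L=\sum_{q,\pm}q_\pm q_\pm^T.\tag{12}$$
Assign to each $q$ a nearby cell as its anchor. For a zero-sum vector $y$ anchored at $x$, define the truncation $y^R=\sum_{|i-x|<R}y(i)(e_i-e_x)$. For large $R$ we have $q_+^R+q_-^R=q$.

*Step 2: an invariant circuit.* Use the Holstein–Primakoff embedding in Fock space, with $m_i=a_i^\dagger a_i$, and extend the spin operators by zero. On finite-particle vectors, $\sqrt{s_1/2}\,n_i^+\to\zeta_i$. Here $\zeta_i=a_i$ on even sites and $\zeta_i=-a_i^\dagger/\sqrt r$ on odd sites, so $[\zeta_i,\zeta_j^\dagger]=(D^{-1})_{ij}$. For $M$ with zero row sums,
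$$\mathcal E[M]\to Q[M]=\tfrac12\sum M_{ij}\{\zeta_i^\dagger,\zeta_j\}.$$
The invariant Hermitian generators
$$\mathcal A_x=s_1\sum_{i\ne x,\bar x}y^R_x(i)\,\mathbf n_i\cdot(\mathbf n_x\times\mathbf n_{\bar x})$$
tend to $-i\zeta^\dagger(y_x^Rz_x^T-z_xy_x^{RT})\zeta$. In the limit, conjugation by $\exp(i\sum_x\mathcal A_x)$ would thus send $\zeta$ to $e^X\zeta$, up to an error $O(e^{-cR})$ in the matrix.

We approximate this by block layers of scale $R$, using Suzuki's theorem [15]. It states that, for every $p$, a fixed finite product of exponentials of bounded operators $X_c$, with real coefficients, equals $\exp(t\sum_cX_c)+O(t^{p+1})$. Apply it to the colors with $t=1/R$, and repeat it $R$ times. This defines an invariant circuit $U$ of range at most $C_pR^2$ and total running time at most $C_p$. In the limit $U^\dagger\zeta U=\mathcal U\zeta$, where
$$\|\mathcal U-e^X\|\le C_pR^{-p}.\tag{13}$$
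From now on $R$ is large, depending on $p$. *Exponents written $C$ do not depend on $p$.*

Each three-spin term changes the boson number by at most two. Both the term and its commutator with that number are bounded, as forms, by $C(1+m_i+m_x+m_{\bar x})$. The coefficients are uniformly summable. For the part of $U$ supported in a set $Z$, Gronwall's inequality therefore gives
$$U^\dagger(|Z|+m_Z)U\le C_p(|Z|+m_Z),\tag{14}$$
and likewise with $U$ and $U^\dagger$ interchanged.

*Step 3: local terms.* Take $\ell_1$ to be a large multiple of the range of $U$, and set
$$h_x=\frac1{|B_x(\ell_1)|}\sum_{q\text{ anchored in }B_x(\ell_1)}\ \sum_\pm\mathcal E[q_\pm^Rq_\pm^{RT}] .$$
By Eq. (12), $H/s_1$ differs from a constant plus $\sum_xh_x$ by two-site terms of range $CR$. Their coefficients are $O(e^{-cR})+o(1)$ along the sequence.

Let $Z$ be a ball of radius $C_pR^2$ containing the support of $U\mathcal R_xU^\dagger$. Equations (14) and (10), fact (a) and Lemma 1 give
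$$U\mathcal R_xU^\dagger\le R^C(1+\bar{\mathcal N}_Z)\le R^C\Big(1+\sum_{y\text{ near }Z}\mathcal R_y\Big)\le R^{C_1}(1+h_x).$$
For the last inequality, each $\mathcal R_y$ is bounded by nearby nearest-neighbor terms $\mathcal E[qq^T]$, and
$$qq^T\le2\sum_\pm q_\pm^Rq_\pm^{RT}.$$
With $\gamma=R^{-C_1}$ we conclude that
$$G_x:=U^\dagger h_xU-\gamma\mathcal R_x\ge-1,\qquad[\![G_x]\!]\le R^C.\tag{15}$$

*Step 4: the limit at fixed $R$.* Now let $Z$ be a ball of radius $C_pR^2$ supporting $G_x$, and put $\omega=(1+m_Z)^{-1/2}$. Only finitely many local block patterns occur, so the following limits are uniform in $x$ and $L$.

For short times, the exponential series of a gate on a finite-particle vector converges in the norm $\|\omega^{-1}\cdot\|$, uniformly in the spin. By Eq. (14), density and duality, the gates converge strongly in both norms $\|\omega^{\pm1}\cdot\|$. Hence $\omega G_x\omega$ converges strongly to $\omega(Q[M]+{\rm const})\omega$ for some real symmetric $M$. Equation (15), tested on coherent states of large amplitude, forces $M\ge0$.

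In one cell, $\Omega=\sum_kc_k|k,k\rangle$ with
$$c_{k+1}/c_k=-\sqrt{(2s_2-k)/(2s_1-k)}.$$
Thus $\Omega$ converges in the norm $\|\omega^{-1}\cdot\|$ to a state $\Omega_\infty$. This state is annihilated by $\zeta_x-r\zeta_{\bar x}$ and by $(\zeta_x-\zeta_{\bar x})^\dagger$. The vectors $e_x-re_{\bar x}$ span the range of $\Pi_+^{0T}$, and the vectors $z_x$ span that of $\Pi_-^{0T}$.

Split $M=M_d+M_o$, where $M_d=\sum_\pm\Pi_\pm^{0T}M\Pi^0_\pm\ge0$. After its expectation in $\Omega_\infty$ is subtracted, $Q[M_d]$ is nonnegative and annihilates $\Omega_\infty$.

The vector $e^{X^T}q_\pm$ lies in the range of $\Pi_\pm^{0T}$, and the limit of $\mathcal R_x$ is block diagonal. By Eq. (13), therefore, $\|M_o\|\le R^{C-p}$. Put $E_x=\langle\Omega,G_x\Omega\rangle$. We have shown that the strong limit $\mathcal B$ of $\mathcal B_s=\omega(G_x-E_x)\omega$ satisfies $\mathcal B\ge-R^{C-p}$, and that
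$$\limsup\|\omega(G_x-E_x)\Omega\|\le R^{C-p}.$$

Strong convergence alone does not transfer a lower bound to finite spin. However, Eq. (15) also gives $\mathcal B_s\ge-C_R\,\omega^2$, and $\omega^2$ is compact. Take unit vectors $\phi_s=\phi+\psi_s$ with $\psi_s\to0$ weakly. The cross terms in $\langle\phi_s,\mathcal B_s\phi_s\rangle$ vanish by strong convergence, and $\omega\psi_s\to0$. Therefore
$$\liminf\langle\phi_s,\mathcal B_s\phi_s\rangle\ge\langle\phi,\mathcal B\phi\rangle\ge-R^{C-p}.$$
Every sequence of unit vectors has a subsequence of this form. Using Eq. (10), (a) and (c), we obtain for all late members of the sequence
$$G_x^0\ge-R^{C-p}\bar{\mathcal N}_Z,\qquad[\![G_x^1]\!]\le R^{C-p}.$$

*Step 5: conclusion.* Put $F_x=\gamma\mathcal R_x+G_x^0$. Let $V_x$ consist of $G_x^1$ and the conjugated two-site remainders of Step 3. Then
$$U^\dagger HU/s_1=E+\sum_x(F_x+V_x).$$
Lemma 1 gives $F\ge(\gamma-R^{C-p})\mathcal R$. For large $p$, Lemma 2 applies with $\beta=R^C$ and $\varepsilon=R^{C-p}$. Choose $p$, then $R$, and then go far enough along the sequence. We obtain $F+F'\ge\frac\gamma2\mathcal R$. Since $F+F'$ is null, the ground space is the image of $\ker\mathcal R$. ∎

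**Lemma 4.** *Suppose that Eq. (11) holds. Suppose that a real function $f$ has period-two differences, with the same increment over a period in each coordinate direction. If $\sum w_{ij}(f_i-f_j)^2$ is negative per period, then in all late members of the sequence every ground state has spin at most $NT-cs_1N$.*

*Proof.* Apply the positive matrix $\mathcal L+hD$ to the vectors $\mathbf n_i-\hat{\mathbf z}$. By Eq. (9),
$$\mathcal E[\mathcal L]+h(NT-T^z)\ge0 .$$
A multiplet of spin $S$ therefore has $\mathcal E[\mathcal L]\ge-h(NT-S)$.

Now take the product coherent state in which $\mathbf n_i$ points along $(\sin\theta f_i,0,\cos\theta f_i)$. Choose $\theta$ in a fixed small interval $[\theta_0/2,\theta_0]$ so that the state is periodic, which is possible for large $L$. In this state
$$\langle\mathcal E[\mathcal L]\rangle=s_1\sum_{i<j}w_{ij}\big[1-\cos\theta(f_i-f_j)\big]+O(N)\le-cs_1N .$$
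Comparing the two bounds proves the lemma. ∎

*Proof of Theorem 1.* The weights $w_{ij}$ are $rJ^\pm$ on the bonds, $-\alpha$ between even sites and $-\alpha r^2$ between odd sites. Give the fraction $1/(1+r^2)$ of each bond to the three-site segment containing it that has even ends. Give the rest to the segment with odd ends.

Let $u$ and $v$ be the increments of $f$ across the $J^+$ and $J^-$ bonds of a segment. Then
$$J^+u^2+J^-v^2=\frac{J^+J^-}{J^++J^-}(u+v)^2+\frac{(J^+u-J^-v)^2}{J^++J^-}.$$
At $\alpha=\alpha^*$, each segment therefore contributes a positive multiple of $(J^+u-J^-v)^2$.

For $0\le\alpha<\alpha^*$ we have
$$\mathcal L_\alpha=\frac\alpha{\alpha^*}\mathcal L_{\alpha^*}+\Big(1-\frac\alpha{\alpha^*}\Big)\mathcal L_0,$$
which satisfies the hypothesis of Lemma 3. If $\liminf\alpha_c<\alpha^*$, there would be a subsequence of non-ferrimagnetic systems whose frustrations converge to such an $\alpha$. This contradicts Lemma 3.

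At $\alpha^*$, the only Bloch waves with $J^+u=J^-v$ everywhere are constants. So Eq. (11) holds there, and by continuity it holds slightly above $\alpha^*$. The function with increments $1/J^\pm$ has zero energy density at $\alpha^*$ and negative energy density above it. Lemma 4 gives $\limsup\alpha_c\le\alpha^*$. ∎

## III. Frustration on the plaquette square lattice

Let strong and weak bonds alternate in both directions, with $0\le\delta<1$. As in Ref. [4], the exchange is inversely proportional to distance, so $J^\pm=1/(1\mp\delta)$. There are three kinds of faces: strong squares, weak squares and mixed rectangles. Their diagonals carry the couplings
$$K_s=\frac{\alpha J^+}{\sqrt2},\qquad K_w=\frac{\alpha J^-}{\sqrt2},\qquad K_m=\frac{\alpha}{\sqrt{2(1+\delta^2)}} .$$
This pattern has four sites per period, whereas the spin-wave matrices of Ref. [4] use two.

**Theorem 3.** *Put $\mu=r+1/r$. In the limit of Theorem 1, $\alpha_c\to\alpha^*_\square$, where*
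$$\frac{\sqrt2}{\alpha_\square^*}=\frac1r+\frac{\mu+\sqrt{\mu^2-4+4\delta^2}}{2\sqrt{1+\delta^2}} .\tag{16}$$

*Proof.* Divide all the weights by $r$. The bonds then have weights $J^\pm$. A face with diagonal coupling $K$ has weight $-K/r$ on its even diagonal and $-rK$ on its odd diagonal.

Give each strong or weak square the weight $K/r$ from each of its four edges. Label its corners cyclically, with $1$ and $3$ even. Its quadratic form is
$$\frac Kr\Big[(f_1-f_2+f_3-f_4)^2+(1-r^2)(f_2-f_4)^2\Big]\ge0.\tag{17}$$

Every edge also belongs to one mixed rectangle. Give that rectangle the remaining weight $\theta J^\pm$, where $\theta=1-\alpha/(\sqrt2\,r)$. On the rectangle write $f={\rm const}+\xi x+\eta y+\chi xy$. Here $x,y=\pm\frac12$, the strong edges lie along $x$, and the odd diagonal is $x=y$. The quadratic form is
$$2\theta(J^+\xi^2+J^-\eta^2)-\frac{K_m}r(\xi-\eta)^2-rK_m(\xi+\eta)^2+\frac\theta2(J^++J^-)\chi^2.\tag{18}$$
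The determinant of its $(\xi,\eta)$ part is
$$\frac4{1-\delta^2}\big[\theta^2-\mu\theta K_m+(1-\delta^2)K_m^2\big].$$
As $\alpha$ increases from zero, $\theta/K_m$ decreases from infinity. The form (18) remains nonnegative until
$$\theta/K_m=\tfrac12\big(\mu+\sqrt{\mu^2-4+4\delta^2}\big),$$
which is Eq. (16). Thus $\mathcal L$ is a sum of local squares at $\alpha_\square^*$. Interpolation with $\alpha=0$ and Lemma 3 give $\liminf\alpha_c\ge\alpha^*_\square$.

For the converse, let $(\xi,\eta)$ be a nonzero null vector of the form (18) at $\alpha_\square^*$, with $\chi=0$. Take
$$f(i_1,i_2)=\varphi(i_1)+\varphi(i_2),$$
where $\varphi$ increases by $\xi$ across strong bonds and by $\eta$ across weak bonds. All the forms (17) and (18) vanish on $f$. Its diagonal differences are not all zero, so its energy density is negative for $\alpha>\alpha_\square^*$.

It remains to check Eq. (11). By Eq. (17), a kernel vector at $\alpha_\square^*$ takes the values $(a+b,\,a,\,a-b,\,a)$ on each strong square. There
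$$f^\dagger Df=2(1-r)|a|^2+2|b|^2,$$
and these squares cover the lattice. Hence Eq. (11) holds at $\alpha_\square^*$ and slightly above it. Lemma 4 completes the proof. ∎

At $\delta=0$ the threshold is $K_m=r/2$ and the null vector has $\xi+\eta=0$. This is the classical canting instability of Ref. [3]. For $\delta>0$ the null vector has $\xi+\eta\ne0$, so the soft mode is a slow twist along a lattice diagonal.

The derivative of the right side of Eq. (16) with respect to $\delta^2$ has the sign of
$$8-\mu^2-\mu\sqrt{\mu^2-4+4\delta^2},$$
which decreases with $\delta$. There are consequently two cases:

- If $r\le1/\sqrt3$, the threshold increases with dimerization throughout.
- If $r>1/\sqrt3$, it first decreases, reaches a minimum at $\delta^2=16/\mu^2-3$, and then increases.

The maximum at $\delta=1/\sqrt2$ predicted in Ref. [4] therefore does not occur for the plaquette lattice at large spin.

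In summary, the Lieb–Mattis spin survives frustration exactly, up to a threshold that we have identified in two limits. At large spin the threshold is given by Eq. (2) for chains and by Eq. (16) for the plaquette lattice. At strong dimerization the threshold of the chain is given, for arbitrary spins, by Eq. (3), with the refinement (4) when $s_1-s_2=\frac12$. We have not obtained the rate of convergence in $s_1$, the threshold for small spins at weak dimerization, or the nature of the phase beyond the threshold.
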